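\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\bar\partial}

\title[K\"ahler-Ricci flow on a toric Fano manifold]
{An explicit barrier for the K\"ahler-Ricci flow on a toric Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of Zhu's theorem: on a toric Fano manifold, the K\"ahler-Ricci flow from a torus-invariant metric converges smoothly, modulo the torus action, to a K\"ahler-Ricci soliton. The $C^0$-estimate is obtained by comparison with one explicit subsolution. We use neither Perelman's estimates nor pluripotential theory, and the existence and uniqueness of the soliton are proved along the way.
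\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $M$ is an $n$-dimensional compact toric manifold with $c_1(M)>0$, acted on by $T=(\mathbb C^*)^n$, and $K_0=(S^1)^n\subset T$. We consider the normalized K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\omega_t,\qquad [\omega_0]=c_1(M),
\end{equation}
and give a new proof of the following theorem of Zhu \cite{Zh}.

\begin{mainthm}
Let $\omega_t$ solve \eqref{krf}, where $\omega_0$ is any $K_0$-invariant K\"ahler form in $c_1(M)$. Then there is a smooth family $\sigma_t\in T$ such that, as $t\to\infty$, the forms $\sigma_t^*\omega_t$ converge in $C^\infty(M)$ to a K\"ahler form $\omega_{KS}$ with
\[
\Ric(\omega_{KS})-\omega_{KS}=L_X\omega_{KS}
\]
for a holomorphic vector field $X$. In particular, $M$ carries a K\"ahler-Ricci soliton.
\end{mainthm}

The existence of the soliton is due to Wang and Zhu \cite{WZ}. The proof of convergence in \cite{Zh} combines Perelman's bound on the Ricci potential \cite{SeT}, the minimal ellipsoid argument of \cite{WZ}, the modified K-energy, a $C^0$-estimate from \cite{TZ3}, and the uniqueness theorem of \cite{TZ1,TZ2}. The general convergence theorems of \cite{TZ3,GPS} assume that a soliton exists, and they also rest on Perelman's estimates.

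Several later works take a different route. Berman and Berndtsson \cite{BB} proved that the modified Ding functional of a convex body is coercive and, building on \cite{BBEGZ}, obtained weak convergence of the toric flow. Guedj and Zeriahi \cite{GZ} proposed studying the long-time behavior of the flow on Fano manifolds through its smoothing property. Closest to this note is the work of Huang and Zhu \cite{HZ} on the generalized K\"ahler-Ricci flow, which contains the Main Theorem as a special case. They combine properness of an energy with smoothing, using the soliton of \cite{WZ}, weak flows starting from finite energy potentials, and a stability theorem. Klemyatin \cite{Kl} avoids Perelman's estimates for invariant data on twisted K\"ahler-Einstein manifolds, under a hypothesis on the automorphism group.

We also combine an energy with smoothing, but we work only with smooth solutions and ask very little of the energy. The flow is the equation $\dot u=\log\det D^2u+u$ for a convex function on $\R^n$. The Ding functional shows in a few lines that $u$ grows at a uniform linear rate away from its minimum point. The main observation is that, if $v$ is the Fubini-Study potential, then
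\[
(1+e^t)\,v(\lambda x)
\]
is a subsolution after adding a function of $t$. For small $\lambda$ it starts below $u$, and at the time when $(1+e^t)\lambda=1$ it has the same growth as $v$. This is the $C^0$-estimate. It is a toric instance of the fact that the flow removes Lelong numbers in finite time, which was proved by pluripotential methods in \cite{GZ} (see also \cite{DL}). We have not seen this barrier used before. The other steps are short versions of known arguments, and they are credited where they occur. Apart from basic toric geometry and linear theory, we quote only three standard facts about the flow, listed in Section 1.

The note is arranged as follows. Section 1 passes to the real equation. Section 2 proves the linear growth, and Section 3 turns it into a $C^0$-estimate. Section 4 contains the higher order estimates, the uniqueness of the limit, and the proof of the Main Theorem.

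\section{Reduction to a real Monge-Amp\`ere flow}

In this section we fix notation and state the results to be quoted.

Identify the open orbit with $(\mathbb C^*)^n$ and put $x_i=\log|z_i|^2$. A $K_0$-invariant function on the orbit is then a function $u$ on $\R^n$, and $\omega_u=\ddb u$ has the matrix $D^2u$ in the coordinates $\log z_i$. Let $\Omega\subset\R^n$ be the interior of the anticanonical polytope of $M$. It contains $0$, and its vertices are lattice points. Set
\[
\bar v(x)=\max_{y\in\overline\Omega}\langle x,y\rangle,\qquad
v(x)=\log\sum_{p\in\overline\Omega\cap\mathbb Z^n}e^{\langle p,x\rangle}.
\]
Then $\bar v$ is positively homogeneous of degree one, and
\begin{equation}\label{vv}
C^{-1}|x|\le\bar v\le C|x|,\qquad \bar v\le v\le\bar v+C .
\end{equation}
The form $\omega_v\in c_1(M)$ is the Fubini-Study form of the anticanonical embedding. The functions $e^{-v}$ and $\det D^2v$ are the squared norms of $z_1\partial_{z_1}\wedge\dots\wedge z_n\partial_{z_n}$ for two smooth Hermitian metrics on $K_M^{-1}$. Hence
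\begin{equation}\label{h}
h=-\log\det D^2v-v
\end{equation}
extends smoothly to $M$. We write $H=\sup|h|$.

Let $\cH$ be the set of functions $u=v+\varphi$, where $\varphi\in C^\infty(M)$ is $K_0$-invariant and $\omega_u=\omega_v+\ddb\varphi>0$ on $M$. We give $\cH$ the $C^\infty(M)$ topology of $\varphi$. Every $K_0$-invariant K\"ahler form in $c_1(M)$ equals $\omega_u$ for some $u\in\cH$. For such $u$ we have $D^2u>0$, and $u-\bar v$ is bounded. Consequently $Du:\R^n\to\Omega$ is a diffeomorphism, and the Legendre transform
\[
u^*(y)=\sup_{x}\big(\langle x,y\rangle-u(x)\big)
\]
is smooth and bounded on $\Omega$, the supremum being attained where $Du(x)=y$.

The translation $x\mapsto x+a$ is induced by the element $\rho_a=(e^{a_1/2},\dots,e^{a_n/2})$ of $T$. Thus translations act continuously on $\cH$, and $\omega_{u(\cdot+a)}=\rho_a^*\omega_u$. Each $u\in\cH$ has a unique minimum point $x_u$, and we define its \emph{centered potential} by
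\[
\hat u=u(\cdot+x_u)-u(x_u).
\]
It does not change if we translate $u$ or add a constant to $u$. The map $u\mapsto\hat u$ is continuous on $\cH$: if $u_i\to u$ uniformly, then $x_{u_i}\to x_u$, because $u$ is proper and has only one minimum point.

Choose $u_0\in\cH$ with $\omega_{u_0}=\omega_0$. The solution of \eqref{krf} is $\omega_t=\omega_{u_t}$, where
\begin{equation}\label{real}
\dot u=\log\det D^2u+u\qquad\text{in }\R^n .
\end{equation}
Equivalently, $\varphi=u-v$ satisfies
\begin{equation}\label{cx}
\dot\varphi=\log\frac{\omega_u^n}{\omega_v^n}+\varphi-h\qquad\text{on }M .
\end{equation}
By a \emph{solution} of \eqref{real} we always mean a path in $\cH$ for which $\varphi$ is smooth in space and time on $M$. We shall use the following facts.

\smallskip
(A) \emph{Long-time existence} \cite{Ca}. For any smooth initial K\"ahler potential, \eqref{cx} has a unique smooth solution on $[0,\infty)$. By uniqueness, $K_0$-invariance is preserved.

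(B) \emph{Parabolic Schwarz lemma} (see \cite{SoW}). Along \eqref{krf}, the function $S=\tr_{\omega_t}\omega_v$ satisfies $(\partial_t-\Delta_{\omega_t})\log S\le\Lambda S$, where $\Lambda\ge0$ depends only on the curvature of $\omega_v$.

(C) \emph{Interior estimates} \cite[Corollary 1.2]{ShW}. If a solution of \eqref{krf} satisfies $C_1^{-1}\omega_v\le\omega_t\le C_1\omega_v$ for $t\in[\frac12,2]$, then $\|\omega_t\|_{C^k(M,\omega_v)}\le C(k,C_1)$ for all $k$ and all $t\in[1,2]$.
\smallskip

In \cite{ShW}, (C) is stated for the unnormalized flow. That flow is satisfied by $e^{-t}\omega_t$ in the time variable $1-e^{-t}$.

\section{Modified Ding functional and linear growth}

In this section we show that the centered potentials $\hat u_t$ grow at a uniform linear rate. The functional and its coercivity are those of \cite{BB}, and the monotonicity is the weighted version of that in \cite[Proposition 7.3]{BBEGZ}. We include the proofs.

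Since $0\in\Omega$, the function $\xi\mapsto\int_\Omega e^{\langle\xi,y\rangle}dy$ is proper. As in \cite{WZ}, let $\xi$ be its minimum point. Choose the constant $c$ in $\theta(y)=\langle\xi,y\rangle+c$ so that $d\mu=e^{\theta}dy$ is a probability measure on $\Omega$. Then
\begin{equation}\label{bary}
\int_\Omega y\,d\mu=0 .
\end{equation}
For $u\in\cH$ define
\[
F(u)=\int_\Omega u^*\,d\mu-\log\int_{\R^n}e^{-u}dx .
\]
Clearly $|F(u)-F(u')|\le2\sup|u-u'|$, and $F$ does not change when a constant is added to $u$. Replacing $u$ by $u(\cdot+a)$ subtracts $\langle a,y\rangle$ from $u^*$, so by \eqref{bary} $F$ is also translation invariant.

We associate with $u$ two probability densities on $\R^n$,
\[
p_u=e^{\theta(Du)}\det D^2u,\qquad q_u=\frac{e^{-u}}{\int_{\R^n}e^{-u}dx},
\]
and call $u$ a \emph{soliton potential} if $p_u=q_u$. In that case $\log\det D^2u+u+\langle\xi,Du\rangle$ is constant. Let $X=\sum\xi_iz_i\partial_{z_i}$, a holomorphic vector field on $M$. Since $X(u)=\langle\xi,Du\rangle$, we obtain
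\begin{equation}\label{sol}
\Ric(\omega_u)-\omega_u=\ddb X(u)=L_X\omega_u
\end{equation}
on the open orbit. By continuity, the two ends of \eqref{sol} agree on $M$.

\begin{lemma}\label{mono}
Along any solution of \eqref{real} we have $\frac{d}{dt}F(u_t)\le0$, with equality only if $u_t$ is a soliton potential.
\end{lemma}

\begin{proof}
Write $p=p_{u_t}$ and $q=q_{u_t}$. We have $\partial_tu^*(y)=-\dot u(x)$ at $y=Du(x)$, and $\dot u$ is bounded on compact time intervals. Hence
\[
\frac{d}{dt}F(u_t)=-\int_{\R^n}\dot u\,(p-q)\,dx .
\]
Now $\int Du\,p\,dx=0$ by \eqref{bary}, and $\int Du\,q\,dx=-\int Dq\,dx=0$. So any affine function of $Du$ has integral zero against $p-q$. By \eqref{real}, $\log(p/q)-\dot u$ is such a function. Therefore
\[
\frac{d}{dt}F(u_t)=-\int_{\R^n}(p-q)\log\frac pq\,dx ,
\]
and the integrand is positive wherever $p\ne q$.
\end{proof}

\begin{proposition}\label{growth}
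Let $u_t$, $t\ge0$, solve \eqref{real}. Then $F(u_t)$ decreases to a finite limit $F_\infty$, and there are constants $\kappa,A>0$ such that
\begin{equation}\label{lin}
\kappa|x|-A\le\hat u_t(x)\le v(x)\qquad\text{for all }x\in\R^n,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$, and put $u=\hat u_t$ and $J=\int_\Omega u^*d\mu$. Since $u(0)=0$ and $Du\in\Omega$, we have $u\le\bar v\le v$. Since $u(0)=0$ and $u\ge0$, we also have, for every $x$,
\[
u^*(y)\ge\max\{0,\langle x,y\rangle-u(x)\}\ge\langle x,y\rangle_+-u(x).
\]
In particular $J\ge0$. Integration with respect to $\mu$ gives
\begin{equation}\label{J}
u(x)\ge\kappa|x|-J,\qquad \kappa=\min_{|e|=1}\int_\Omega\langle e,y\rangle_+\,d\mu>0 .
\end{equation}
As $u\ge0$, this implies $u\ge\kappa|x|/(1+J)-1$. So $\int e^{-u}dx\le C(1+J)^n$, with $C$ depending only on $\kappa$ and $n$. By Lemma \ref{mono} and the invariance of $F$,
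\[
F(u_0)\ge F(u_t)=F(u)\ge J-n\log(1+J)-\log C .
\]
The right side is bounded below for $J\ge0$ and tends to infinity with $J$. Hence $F(u_t)$ is bounded below and $J\le A$ uniformly in $t$. Now \eqref{J} gives \eqref{lin}.
\end{proof}

\section{The barrier and $C^0$-estimate}

In this section we prove that, after a fixed time, the flow improves \eqref{lin} to a two-sided bound for the K\"ahler potential.

\begin{proposition}\label{c0}
Given $\kappa,A>0$, there are constants $t_0,C_0>0$ with the following property. If $w_t$, $t\ge0$, solves \eqref{real} and $\kappa|x|-A\le w_0\le v$, then
\[
|w_t-v|\le C_0\qquad\text{for }t_0\le t\le t_0+2 .
\]
\end{proposition}

\begin{proof}
Choose $\lambda\in(0,\frac12)$ with $2\lambda\bar v\le\kappa|x|$, and define $t_0>0$ by $(1+e^{t_0})\lambda=1$. Put
\[
b_t(x)=(1+e^t)\,v(\lambda x)+B_0-Be^t,\qquad B_0=H-2n\log\lambda .
\]
By \eqref{vv} we can fix $B$, depending only on $\lambda$, $A$ and $M$, so that $b_0\le\kappa|x|-A\le w_0$. We have $\dot b-b=-v(\lambda x)-B_0$, while \eqref{h} gives
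\[
\log\det D^2b=n\log(1+e^t)+2n\log\lambda-h(\lambda x)-v(\lambda x)>-v(\lambda x)-B_0 .
\]
Thus $b$ is a strict subsolution:
\begin{equation}\label{sub}
\dot b-b<\log\det D^2b .
\end{equation}

We claim that $w\ge b$ on $\R^n\times[0,t_1]$ for every $t_1<t_0$. On this set $w-\bar v$ is bounded, and $b\le(1+e^{t_1})\lambda\bar v+C$ with $(1+e^{t_1})\lambda<1$. So $w-b\to+\infty$ as $|x|\to\infty$, uniformly in $t\in[0,t_1]$. If the claim failed, $e^{-t}(w-b)$ would attain a negative minimum, necessarily at a point with $t>0$. At that point $D^2w\ge D^2b>0$ and $\dot w-w\le\dot b-b$. By \eqref{real} and \eqref{sub} this gives $\log\det D^2w<\log\det D^2b$, a contradiction.

Letting $t_1\to t_0$ and using \eqref{vv}, we get
\begin{equation}\label{low}
w_{t_0}(x)\ge\lambda^{-1}v(\lambda x)-Be^{t_0}\ge\bar v(x)-Be^{t_0}\ge v(x)-C ,
\end{equation}
where $C$ depends only on $\kappa$, $A$ and $M$.

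Finally, let $\varphi=w-v$. The maximum principle for \eqref{cx} on $M$ shows that $e^{-t}(\max_M\varphi+H)$ is nonincreasing and $e^{-t}(\min_M\varphi-H)$ is nondecreasing. The upper bound on $[t_0,t_0+2]$ follows from $\varphi_0\le0$, and the lower bound follows from \eqref{low}.
\end{proof}

\section{Higher order estimates and convergence}

In this section we establish the two remaining lemmas and then prove the Main Theorem. The first is a standard smoothing estimate, of the kind found in \cite{SoT,SzT}.

\begin{lemma}\label{smooth}
Let $w=v+\varphi$ solve \eqref{real} for $0\le t\le2$, with $|\varphi|\le C_0$. Then on $M\times[1,2]$ we have $\omega_w\ge C^{-1}\omega_v$, and each space-time derivative of $\varphi$ is bounded. The bounds depend only on $M$, $C_0$ and the order of the derivative.
\end{lemma}

\begin{proof}
Let $\Box=\partial_t-\Delta_{\omega_w}$ and $S=\tr_{\omega_w}\omega_v$. By \eqref{cx} and (B),
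\[
\Box\varphi=\dot\varphi-n+S,\qquad \Box\dot\varphi=\dot\varphi,\qquad \Box\log S\le\Lambda S .
\]
First,
\[
\Box\big((1-e^{-t})\dot\varphi-\varphi-nt\big)=-S<0 .
\]
The maximum principle gives $(1-e^{-t})\dot\varphi\le2C_0+2n$. By \eqref{cx}, $\omega_w^n\le C\omega_v^n$ for $t\in[\frac12,2]$.

Next, $\omega_v^n/\omega_w^n\le S^n$, so \eqref{cx} gives $-\dot\varphi\le n\log S+C$. With $N=2\Lambda+1$ we obtain, for $0\le t\le2$,
\begin{align*}
\Box(t\log S-N\varphi)&\le\log S+(t\Lambda-N)S-N\dot\varphi+Nn\\
&\le(1+nN)\log S-S+C .
\end{align*}
At a maximum point of $t\log S-N\varphi$ on $M\times[0,2]$, therefore, either $t=0$ or $S\le C$. In both cases the maximum is at most $C$. Hence $S\le C$ for $t\in[\frac12,2]$.

For these $t$, the eigenvalues of $\omega_w$ with respect to $\omega_v$ are bounded below and their product is bounded above. So $C^{-1}\omega_v\le\omega_w\le C\omega_v$. By (C), $\Delta_{\omega_v}\varphi=\tr_{\omega_v}\omega_w-n$ is bounded in every $C^k(M)$ for $t\in[1,2]$, and by the Schauder estimates so is $\varphi$. Time derivatives are then bounded by differentiating \eqref{cx}.
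\end{proof}

The second lemma is the toric case of the uniqueness theorem of \cite{TZ1}. In \cite{BB,CK} it is proved by convex analysis, through Pr\'ekopa's inequality. We use a direct transport computation, in the spirit of \cite{CK,Sa}.

\begin{lemma}\label{uniq}
If $u,w\in\cH$ are soliton potentials, then $\hat u=\hat w$.
\end{lemma}

\begin{proof}
Add constants so that $\int e^{-u}dx=\int e^{-w}dx=1$. Let $\Phi=(Dw)^{-1}\circ Du$, a diffeomorphism of $\R^n$. Its Jacobian matrix $D\Phi=(D^2w(\Phi))^{-1}D^2u$ is a product of two positive definite matrices, so it is diagonalizable with positive eigenvalues. Hence
\[
E=\tr D\Phi-n-\log\det D\Phi\ge0,
\]
with equality only where $D\Phi$ is the identity. The equations $p_u=e^{-u}$ and $p_w=e^{-w}$ give $\log\det D\Phi=w(\Phi)-u$. Since $Dw(\Phi)=Du$, we also have
\[
(w^*-u^*)(Du)=\langle\Phi-x,Du\rangle-w(\Phi)+u .
\]
Combining these identities,
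\[
Ee^{-u}=\dv V+(w^*-u^*)(Du)\,e^{-u},\qquad V=(\Phi-x)e^{-u}.
\]
The field $V$ is integrable, because $\int|\Phi|e^{-u}dx=\int|x|e^{-w}dx<\infty$. So its flux through the sphere $|x|=r$ tends to zero along some sequence $r\to\infty$. Integrating over the corresponding balls and using $e^{-u}=p_u$, we find
\[
0\le\int_{\R^n}Ee^{-u}dx=\int_\Omega(w^*-u^*)\,d\mu .
\]
Exchanging $u$ and $w$ shows that the last integral is also nonpositive. Thus $E\equiv0$ and $\Phi(x)=x+a$ for some $a\in\R^n$. Then $Dw(\cdot+a)=Du$, and so $\hat u=\hat w$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $u_t$ be the solution of \eqref{real} with $\omega_{u_t}=\omega_t$, and write $x_t=x_{u_t}$. Take $\kappa,A$ from Proposition \ref{growth} and the corresponding $t_0,C_0$ from Proposition \ref{c0}.

Let $t_i\to\infty$ be any sequence, and put $\tau_i=t_i-t_0-2$, which is positive for large $i$. We restart the flow at time $\tau_i$ by setting
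\[
w^i_t(x)=u_{\tau_i+t}(x+x_{\tau_i})-e^t\,u_{\tau_i}(x_{\tau_i}),\qquad t\ge0 .
\]
This is a solution of \eqref{real} with $w^i_0=\hat u_{\tau_i}$. By Propositions \ref{growth} and \ref{c0}, $|w^i_t-v|\le C_0$ for $t\in[t_0,t_0+2]$. Apply Lemma \ref{smooth} on this interval. By the Arzel\`a-Ascoli theorem, a subsequence of $w^i-v$ converges smoothly on $M\times[t_0+1,t_0+2]$ to $w-v$, where $w$ is a solution of \eqref{real} in $\cH$. For each $t\in[t_0+1,t_0+2]$,
\[
F(w_t)=\lim_iF(w^i_t)=\lim_iF(u_{\tau_i+t})=F_\infty .
\]
By Lemma \ref{mono}, $w_{t_0+2}$ is a soliton potential. Since $w^i_{t_0+2}$ differs from $u_{t_i}$ by a translation and a constant, the two have the same centered potential. Hence, along the subsequence, $\hat u_{t_i}\to\hat w_{t_0+2}$ in $\cH$.

By Lemma \ref{uniq}, the limit $u_{KS}=\hat w_{t_0+2}$ does not depend on the sequence or the subsequence. Therefore $\hat u_t\to u_{KS}$ in $\cH$ as $t\to\infty$. Put $\sigma_t=\rho_{x_t}\in T$. This family is smooth, by the implicit function theorem applied to $Du_t(x_t)=0$. Then
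\[
\sigma_t^*\omega_t=\omega_{\hat u_t}\longrightarrow\omega_{KS}:=\omega_{u_{KS}}\qquad\text{in }C^\infty(M),
\]
and $\omega_{KS}$ is a K\"ahler-Ricci soliton by \eqref{sol}.
\end{proof}

\begin{remark}
The automorphisms in \cite{Zh} are chosen to have bounded velocity, and ours have this property too. Indeed, differentiating $Du_t(x_t)=0$ gives
\[
\dot x_t=-(D^2\hat u_t)^{-1}D\big(\log\det D^2\hat u_t+\hat u_t\big)\Big|_{x=0},
\]
which tends to $\xi$ because $p_{u_{KS}}=q_{u_{KS}}$.
\end{remark}

\end{document}
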